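\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S_0}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bz}{\mathbf z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
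\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Global well posedness for a Q-tensor model of nematic liquid crystals
in $BMO^{-1}\times BMO$ around every stable phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Beris--Edwards system in $\R^N$, $N\ge2$, with an arbitrary alignment
parameter, is globally well posed when the initial velocity is small in $BMO^{-1}$ and the
initial $Q$-tensor has small $BMO$ seminorm. The $Q$-tensor itself may be large. Its values
need only lie in a compact subset of the basin of attraction of a stable phase of the bulk
energy, isotropic or nematic. Apart from two special temperatures, this condition is also
necessary for our estimate. We obtain $L_q$-$L_r$ decay estimates without smallness in
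$L_q$. The proof rests on maximal regularity in Carleson spaces and on a parametrization of
$Q$ by the gradient flow of the bulk energy.
\end{abstract}

\section{Introduction}

We study the equations of Beris and Edwards \cite{BE} for an incompressible nematic liquid
crystal filling $\R^N$, $N\ge2$:
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\pd_tu+(u\cdot\nabla)u+\nabla\mathfrak p=\Delta u+\DV\mathbb T,\quad\dv u=0
&&\text{in $\R^N$ for $t>0$},\\
&\pd_tQ+(u\cdot\nabla)Q-S(Q)\nabla u=H&&\text{in $\R^N$ for $t>0$},\\
&(u,Q)|_{t=0}=(u_0,Q_0)&&\text{in $\R^N$}.
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity and $\mathfrak p$ the pressure. The order parameter $Q$ takes values
in the space $\BS$ of symmetric traceless matrices, with inner product $A:B=\tr(A^TB)$. We
write $(\nabla u)_{ij}=\pd_ju_i$, $(\DV A)_i=\sum_j\pd_jA_{ij}$,
$(\nabla Q\odot\nabla Q)_{ij}=\pd_iQ:\pd_jQ$ and $\tilde Q=Q+I/N$. For a traceless matrix $A$
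with symmetric part $D$ and antisymmetric part $W$,
\begin{align*}
S(Q)A&=(\xi D+W)\tilde Q+\tilde Q(\xi D-W)-2\xi(Q:A)\tilde Q,\\
\mathbb T&=2\xi(H:Q)\tilde Q-\xi(H\tilde Q+\tilde QH)+QH-HQ-\nabla Q\odot\nabla Q,
\end{align*}
where $\xi\in\R$ is the alignment parameter. Setting $S(Q)I=0$, we regard $S(Q)$ as a linear
map $\R^{N\times N}\to\BS$. The molecular field is $H=\Delta Q-F'(Q)$, where $F'$ and $F''$
denote the gradient and the Hessian on $\BS$ of the Landau--de Gennes energy
\[
F(Q)=\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2,\qquad a,b\in\R,\quad c>0 .
\]
Computing $S(Q)A:H$ gives the identity behind the energy law of \cite{PZ1}:
\begin{equation}\label{adj}
\mathbb T=-S(Q)^*H-\nabla Q\odot\nabla Q .
\end{equation}

Put $\fd=b^2(N-2)^2-4acN(N-1)$. By a \emph{stable phase} we mean one of the sets
\begin{equation}\label{phases}
\begin{aligned}
&\CN=\{0\}&&\text{if }a>0,\\
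&\CN=\{s_*(\nu\otimes\nu-I/N)\mid|\nu|=1\}&&\text{if }b(N-2)\ne0,\ \fd>0,\\
&\CN=\{V\in\BS\mid|V|^2=-a/c\}&&\text{if }b(N-2)=0,\ a<0,
\end{aligned}
\end{equation}
where $s_*=(b(N-2)+\operatorname{sgn}(b)\sqrt\fd)/(2c(N-1))$. The first is the isotropic
phase, and the other two are nematic. Unless $F=\frac c4|Q|^4$, their points are exactly the
local minimizers of $F$ (Lemma \ref{lem:crit}). Let $\Psi_t$ be the flow of $\dot V=-F'(V)$
on $\BS$. The \emph{basin} of $\CN$ is
$\CO=\{V\mid\dist(\Psi_t(V),\CN)\to0\text{ as }t\to\infty\}$.

The theory of weak solutions begins with Paicu and Zarnescu \cite{PZ1,PZ2}. They constructed
global weak solutions for $N=2,3$ and small $\xi$, and proved regularity for $N=2$. For
general $\xi$ in $\R^3$, see Zhang, Soe and Xu \cite{ZSX}.

Strong solutions for general $\xi$ were obtained in bounded domains by Abels, Dolzmann and Liu
\cite{ADL} and by Hieber, Hussein and Wrona \cite{HHW}, and on the two dimensional torus by
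Cavaterra, Rocca, Wu and Xu \cite{CRWX}. In $\R^N$, following work of Schonbek and Shibata
\cite{SS}, Murata and Shibata \cite{MS} proved global well posedness and decay for $N\ge3$
and $a>0$. Their data are small in $L_{q_1/2}\times W^1_{q_1/2}$ and in the trace spaces of
$L_p$-$L_{q_i}$ maximal regularity, where $2<q_1<5/2$ and $q_2>N$. The half space is treated
in \cite{BMS}. Barbera, Georgiev, Murata and Shibata \cite{BGMS} proved, for $a>0$, local
well posedness in $H^1\times H^2$ when $N=2,3$. For $N=3$ they obtained global solutions from
data that are small in this space and in $L_q\times W^1_q$, $q<6/5$. For an active model with
$\xi=0$ in $\R^3$, Yang and Yang \cite{YY} obtained global solutions from small
$H^2\times H^3$ data when $a>0$, and left $a\le0$ open. All these small data results in $\R^N$
concern perturbations of $Q=0$ in subcritical norms.

At critical regularity, the closest result that we know is due to Yang \cite{Y}. It is a
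local in time theorem for the same active model, with $N=3$, $\xi=0$ and data small in
$BMO^{-1}\times L_\infty$. For the Navier--Stokes equations, global well posedness in
$BMO^{-1}$ is the theorem of Koch and Tataru \cite{KT}. Wang \cite{W} extended it to the
simplified Ericksen--Leslie system, which is semilinear, with a director small in $BMO$.

In this paper we prove the global theorem for the full system \eqref{BE}. There are two
difficulties. First, $S(Q)$ multiplies terms of top order, and it is not close to a constant.
We freeze it separately on each parabolic cylinder. The frozen problem is solvable because of
\eqref{adj}, and the error is small by Carleson's embedding theorem. Second, $F'(Q)$ is not a
lower order term for large $t$, and $F''$ has a kernel at a nematic phase. We therefore write
$Q$ as an explicit function of $e^{t\Delta}Q_0$ and of solutions of several damped heat
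equations with one common source $g$, and we take $(u,g)$ as the unknown. The Carleson norms
and the basic $L_2$ estimate come from \cite{KT}. Their use for quasilinear equations with
coefficients close to a constant is due to Koch and Lamm \cite{KL}. From \cite{W} we take the
observation that $e^{t\Delta}Q_0$ stays close to the range of $Q_0$.

We now fix the notation. Let $\BP$ be the Helmholtz projection, $G_t$ the heat kernel, and
$\la x\ra=(1+|x|^2)^{1/2}$. Let $0<T\le\infty$, and let $s>0$ be a non-integer. For a function
$f$ and a positive weight $w$ on $(0,T)\times\R^N$, set
\begin{gather*}
|f|_{t,x}=\|f(t,x+\sqrt t\,\cdot)\|_{C^s(B(0,1))},\qquad
\|f\|_w=\sup_{t<T,\,x}\frac{|f|_{t,x}}{w(t,x)},\\
\|f\|_{\CC_p}=\sup_{t<T,\,x}\Bigl(t^{-N/2}\int_0^t\!\!\int_{B(x,\sqrt t)}|f|^p\,dy\,d\tau\Bigr)^{1/p},
\qquad\|f\|_{X^s_T}=\|f\|_{t^{-1/2}}+\|f\|_{\CC_2}.
\end{gather*}
Let $\|u_0\|_{BMO^{-1}_T}=\|e^{t\Delta}u_0\|_{\CC_2}$. Let $[Q_0]_{BMO_T}$ be the supremum of
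the $L_2$ mean oscillations of $Q_0$ over balls of radius less than $\sqrt T$. We omit $T$ when
$T=\infty$. For $\Lambda\ge0$ put
\[
\CG_\Lambda f(t)=\int_0^te^{(t-\tau)(\Delta-\Lambda)}f(\tau)\,d\tau,\qquad\CG=\CG_0,\qquad
\CB f(t)=\int_0^te^{(t-\tau)\Delta}\BP\DV f(\tau)\,d\tau .
\]
A pair $(u,Q)$ is a \emph{mild solution} on $(0,T)$ if, for every finite $T'\le T$, $Q$ is
bounded on $(0,T')\times\R^N$, $u$ and $\nabla Q$ belong to $X^{1/2}_{T'}$, and
\begin{equation}\label{mild}
\begin{aligned}
u&=e^{t\Delta}u_0-\CB[u\otimes u+\nabla Q\odot\nabla Q+S(Q)^*H],\\
Q&=e^{t\Delta}Q_0+\CG[S(Q)\nabla u-(u\cdot\nabla)Q-F'(Q)].
\end{aligned}
\end{equation}
Lemma \ref{lem:map} shows that these expressions make sense and that the data are attained.

Our main result is as follows.

\begin{thm}\label{main}
Let $N\ge2$, $\xi,a,b\in\R$ and $c>0$. Let $\CN$ be a stable phase, $K$ a compact subset of
its basin, $m\ge2$ an integer and $s=m+1/2$. Then there are $\ep_0,\delta,\kappa,C>0$ with the
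following property. If $\dv u_0=0$, $Q_0(x)\in K$ for almost every $x$, and
\[
\ep:=\|u_0\|_{BMO^{-1}}+[Q_0]_{BMO}\le\ep_0,
\]
then \eqref{BE} has a mild solution on $(0,\infty)$ which is smooth for $t>0$ and satisfies
\begin{gather}
\|(u,\nabla Q)\|_{X^s_\infty}+\sup_{t,x}|Q-\Psi_t(e^{t\Delta}Q_0)|\le C\ep,\label{est}\\
\dist(Q(t,x),\CN)\le C(e^{-\kappa t}+\ep t^{-1}).\label{est2}
\end{gather}
Moreover, the following assertions hold.
\begin{enumerate}
\item[\rm(1)] It is the only mild solution with these data which satisfies, for some $T>0$,
\begin{equation}\label{class}
\|(u,\nabla Q)\|_{X^{1/2}_T}+\sup_{t<T,\,x}|Q-e^{t\Delta}Q_0|\le\delta .
\end{equation}
\item[\rm(2)] The solutions for two such data satisfy
\[
\|(u-u',\nabla Q-\nabla Q')\|_{X^s_\infty}+\sup|Q-Q'|
\le C(\|u_0-u_0'\|_{BMO^{-1}}+\|Q_0-Q_0'\|_{L_\infty}).
\]
\item[\rm(3)] Suppose that $\mathcal I=\|(u_0,\nabla Q_0)\|_{L_q}$ is finite for some
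$1<q<\infty$. Then, for $q\le r\le\infty$, $0\le j\le m$ and $t>0$,
\begin{align*}
\|\nabla^j(u,\nabla Q)(t)\|_{L_r}&\le C_q\,t^{-\frac N2(\frac1q-\frac1r)-\frac j2}\,\mathcal I,\\
\|\dist(Q(t),\CN)\|_{L_r}&\le Ce^{-\kappa t}\|\dist(e^{t\Delta}Q_0,\CN)\|_{L_r}
+C_q\,t^{-\frac N2(\frac1q-\frac1r)-\frac12}\,\mathcal I.
\end{align*}
\end{enumerate}
\end{thm}

The next theorem shows that the hypothesis on $K$ is sharp.

\begin{thm}\label{sharp}
Let $a\fd\ne0$, and let $V\in\BS$ lie in the basin of no stable phase. Then there is a smooth
periodic $q_0:\R^N\to\BS$ such that the data $(0,V+\eta q_0)$, $0<\eta\le1$, generate global
smooth solutions $(0,Q_\eta)$ with
\[
\lim_{\eta\to0}\ \eta^{-1}\sup_{t>0}\,t^{1/2}\|\nabla Q_\eta(t)\|_{L_\infty}=\infty .
\]
Consequently \eqref{est} fails for every compact neighbourhood $K$ of $V$.
\end{thm}

\begin{remark}
(1) The tensor $Q_0$ need not be small, continuous, close to $\CN$, or convergent at infinity.
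If $\fd<0$, then $\CO=\BS$ and $K$ can be any ball. At a nematic phase, $Q_0$ may take every
value in $\CN$.

(2) The data of \cite{MS} have $(u_0,\nabla Q_0)$ small in $L_N$ and $Q_0$ small in
$L_\infty$. For $\BS$-valued $Q_0$ they are therefore covered by the case $\CN=\{0\}$. Part (3)
with $q=q_1/2$ and $r=q_1$ gives the rate $t^{-N/(2q_1)}$ of \cite{MS}, and it needs no
smallness of $\mathcal I$. Near $t=0$ we measure the solution in critical norms, not in the
norms of \cite{MS}.

(3) For $\xi=0$ and $Q\equiv0$, \eqref{BE} is the Navier--Stokes system. By \cite{BP},
$BMO^{-1}$ therefore cannot be replaced in general by $\dot B^{-1}_{\infty,\infty}$.

(4) We do not treat the degenerate energy $F=\frac c4|Q|^4$, which is the only one without a
stable phase. Theorem \ref{sharp} concerns the estimate \eqref{est}; it does not assert blow up.
\end{remark}

Sect.~\ref{sec:mr} establishes maximal regularity for the linearized problem with variable
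coefficients. Sect.~\ref{sec:loc} deduces local existence, uniqueness and smoothness. Theorems
\ref{main} and \ref{sharp} are proved in Sect.~\ref{sec:main} and Sect.~\ref{sec:sharp}.

\section{Maximal regularity in Carleson spaces}\label{sec:mr}

To obtain the decay estimates together with existence, we build a weight into the norms. Let
$p_r(x)=c_Nr^{-N}\la x/r\ra^{-N-1}$ be the Poisson kernel. Fix $T$, $s$, and either
\begin{equation}\label{rho}
\vr(t,x)=t^{-1/2}\qquad\text{or}\qquad\vr(t,x)=\min\{t^{-1/2},(p_{\sqrt t}*\psi)(x)\},
\end{equation}
where $0\le\psi\in L_q$ and $\psi\ne0$. No constant in this section depends on $T$, $\psi$ or
$q$. We use the Banach spaces defined by the norms
\begin{gather*}
\|f\|_X=\|f\|_\vr+\|f\|_{\CC_2},\qquad\|f\|_Y=\|f\|_{t^{-1/2}\vr}+\|f\|_{\CC_1},\\
\|z\|_\CA=\|z\|_{t^{1/2}\vr}+\|\nabla z\|_X,\qquad\|\phi\|_\CM=\sup|\phi|+\|\nabla\phi\|_X,\\
\|g\|_\CY=\inf\Bigl\{\|g_0\|_Y+\sum_{i=1}^N\|g_i\|_X\Bigm|g=g_0+\sum_{i=1}^N\pd_ig_i\Bigr\}.
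\end{gather*}
Let $\CE=X\times\CY$, where the first component is $\R^N$-valued and the second is
$\BS$-valued. Multiplication by the indicator $1_I(t)$ of an interval does not increase any of
these norms. An operator $\CK$ is \emph{causal} if $1_{(0,t]}\CK=1_{(0,t]}\CK1_{(0,t]}$ for all
$t$. The bounded causal operators form a closed algebra.

Throughout, $v=e^{t\Delta}Q_0$, and we assume that
\begin{equation}\label{H}
\|Q_0\|_{L_\infty}\le M,\quad[Q_0]_{BMO_T}\le\ep\le1,\quad\text{and }
|\nabla Q_0|\le\ep\psi\text{ in the second case of \eqref{rho}}.
\end{equation}
Given $\lambda_0,\dots,\lambda_\ell\ge0$, we put $\CH_j=(\Delta-\lambda_j)\CG_{\lambda_j}$.

\begin{thm}\label{thm:mr}
Let $S_1(V):\R^{N\times N}\to\BS$ and $P_j(V):\BS\to\BS$ be linear maps depending smoothly on
$V\in\BS$, with each $P_j(V)$ symmetric and nonnegative. Set
\[
\CK(u,g)=\Bigl(-\CB\Bigl[S_1(v)^*\sum_{j=0}^\ell P_j(v)\CH_jg\Bigr],\ S_1(v)\nabla u\Bigr).
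\]
There are $\ep_1,C>0$ such that, if $\ep\le\ep_1$, then $I-\CK$ has a causal inverse on $\CE$
of norm at most $C$. The constants depend only on $N$, $s$, $M$, $\ell$, and bounds for
finitely many derivatives of $S_1$ and $P_j$ on $\{|V|\le M\}$.
\end{thm}

\subsection{Estimates of convolution operators}

Put
\[
J_df(t,x)=t^{-N/2}\int_0^t\!\!\int_{\R^N}\Bigl\la\frac{y-x}{\sqrt t}\Bigr\ra^{-N-d}|f(\tau,y)|\,dy\,d\tau
\qquad(d=1,2).
\]
A covering argument gives $\|f\|_{\CC_p}^p\simeq\sup J_d(|f|^p)$. From the form of $p_r$ and
from $p_{\sqrt t}*p_{\sqrt\tau}=p_{\sqrt t+\sqrt\tau}\le2p_{\sqrt t}$ for $\tau\le t$, we get
\begin{align}
\vr(\tau,y)&\le C\la(y-x)/\sqrt t\ra^{N+1}\vr(t,x)&&(t/2\le\tau\le t),\label{w1}\\
(p_{\sqrt t}*\vr(\tau))(x)&\le2(t/\tau)^{1/2}\vr(t,x)&&(\tau\le t),\label{w2}\\
J_1f&\le Ct\vr\|f\|_\vr,\qquad J_1f\le Ct^{1/2}\vr\|f\|_Y .\label{w3}
\end{align}
In the last inequality, the bound $J_1f\le C\|f\|_Y$ comes from the $\CC_1$ norm, and the bound
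by $t^{1/2}p_{\sqrt t}*\psi$ comes from the weighted norm.

For a point $(t_0,x_0)$ with $t_0<T$, we localize the norm of $X$ by setting
\[
\omega(t,x)=\Bigl(\frac{t_0}t\Bigr)^{1/4}\Bigl\la\frac{x-x_0}{\sqrt{t_0}}\Bigr\ra^{1/2},\qquad
\|f\|_{[t_0,x_0]}=\|1_{(0,t_0]}f\|_{\vr\omega}+J_2(|f|^2)(t_0,x_0)^{1/2}.
\]
Since $\omega\ge1$ for $t\le t_0$ and $\omega(t_0,x_0)=1$, we have
\begin{equation}\label{locsup}
\|f\|_X\simeq\sup_{t_0,x_0}\|f\|_{[t_0,x_0]} .
\end{equation}

We consider operators $\CV f(t)=\int_0^tE(t-\tau)*f(\tau)\,d\tau$, where the convolution in $x$
is taken first. We say that $\CV$ has \emph{type} $d\in\{1,2\}$ if, for some $\gamma>0$ and all
multi-indices $\alpha$,
\begin{equation}\label{type}
|\pd_k^\alpha\hat E(t,k)|\le C_\alpha|k|^{d-|\alpha|}e^{-\gamma t|k|^2}\qquad(k\ne0).
\end{equation}
We also assign type $2$ to $\Lambda\CG_\Lambda$, and type $0$ to $\CG$. Thus $\CB$ and
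$\nabla\CG$ have type $1$, while $\CB\pd_i$ and $\nabla^2\CG_\Lambda$ have type $2$. The
operator $\CH_j$ is a sum of two operators of type $2$. These classes are invariant under
parabolic scaling, and all bounds below are uniform in $\Lambda\ge0$.

\begin{lem}\label{lem:conv}
{\rm(1)} If $\CV$ has type $d$ and $d'=\max(d,1)$, then
\[
|\CV f|_{t,x}\le Ct^{1-d/2}\Bigl(\sup_{t/2\le\tau\le t,\ |y-x|\le4\sqrt t}|f|_{\tau,y}
+t^{-1}J_{d'}f(t,x)\Bigr).
\]
{\rm(2)} If $\CV$ has type $2$ and $f\in X$, then $J_2(|\CV f|^2)\le CJ_2(|f|^2)$ and
$\|\CV f\|_{[t_0,x_0]}\le C\|f\|_{[t_0,x_0]}$. In particular $\CV$ is bounded on $X$.
\end{lem}

\begin{proof}
Let $\Delta_i$, $i\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks. Integration by
parts in \eqref{type} gives, for all $j$ and $L$,
\[
|\nabla^j\Delta_iE(t,x)|\le C2^{i(N+d+j)}e^{-\gamma't4^i}\la2^ix\ra^{-L}.
\]
Summing over $i$, we obtain
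\begin{equation}\label{kernel}
|\nabla^jE(t,x)|\le C(|x|+\sqrt t)^{-N-d'-j}.
\end{equation}
This bound also holds for $E=\Lambda e^{-\Lambda t}G_t$, because $\Lambda e^{-\Lambda t}\le1/t$,
and for $E=G_t$ when $t\le1$.

(1) By scaling, let $(t,x)=(1,0)$. Take $\chi\in C_0^\infty(B(0,3))$ equal to $1$ on $B(0,2)$,
and put $f_1=1_{\tau\ge1/2}\,\chi f$. By \eqref{kernel}, all derivatives of $\CV(f-f_1)(1)$ are
bounded on $B(0,1)$ by $CJ_{d'}f(1,0)$. It remains to see that
$\|\CV f_1(1)\|_{C^s}\le C\sup_{\tau\le1}\|f_1(\tau)\|_{C^s}$. In the case \eqref{type} with
$d=2$, this follows from $C^s=B^s_{\infty,\infty}$ and
$\int_0^1\|\Delta_iE(t)\|_{L_1}dt\le C\min(1,4^i)$. In the other cases it follows from
$\int_0^1\|E(t)\|_{L_1}dt\le C$. The same bounds show that the time integral defining $\CV f$
converges absolutely.

(2) Again let $(t,x)=(1,0)$. Suppose first that $f$ is also square integrable. The Fourier
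transform in $x$ turns $\CV$ into convolution in $t$ with $\hat E(\cdot,k)$, as one sees by
truncating the time integral at $t-\eta$ and letting $\eta\to0$. Since
$\int_0^\infty|\hat E(t,k)|\,dt\le C$, the operator is bounded on $L_2((0,1)\times\R^N)$.
Now let $\chi_l=\chi_0(\cdot-l)$, $l\in\mathbb Z^N$, be a smooth partition of unity. The $L_2$
bound and \eqref{kernel} give
\[
\|\chi_l\CV f\|_{L_2}\le C\sum_{l'}\la l-l'\ra^{-N-2}\|\chi_{l'}f\|_{L_2}.
\]
The first assertion follows from the Cauchy--Schwarz inequality and from
$\sum_l\la l\ra^{-N-2}\la l-l'\ra^{-N-2}\le C\la l'\ra^{-N-2}$.

For $\tau\le t\le t_0$ we have
$\omega(\tau,y)\le C\omega(t,x)(t/\tau)^{1/4}\la(y-x)/\sqrt t\ra^{1/2}$. By \eqref{w2},
\[
J_2(\vr\omega)(t,x)\le C(\vr\omega)(t,x)\int_0^t(t/\tau)^{3/4}d\tau\le Ct\,(\vr\omega)(t,x).
\]
Together with (1) and \eqref{w1}, this gives the second assertion. The last one follows from
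\eqref{locsup}.
\end{proof}

\begin{lem}\label{lem:map}
{\rm(1)} $\|fh\|_Y\le C\|f\|_X\|h\|_X$. The space $\CM$ is an algebra containing $\CA$, and
$X$, $Y$, $\CY$ are modules over it. If $\Phi(t,\cdot)$ has derivatives bounded uniformly in
$t$, then $\phi\mapsto\Phi(t,\phi)$ is bounded and Lipschitz on bounded subsets of $\CM$. For
$\kappa>0$ and every interval $I$,
\begin{equation}\label{expo}
\|1_Ie^{-\kappa t}z\|_Y\le\Bigl(\sup_Ite^{-\kappa t}+C\int_Ie^{-\kappa t}dt\Bigr)\|1_Iz\|_{t^{1/2}\vr}.
\end{equation}
{\rm(2)} The operators $\CB:\CY\to X$, $\CG_\Lambda:\CY\to\CA$ and
$\Lambda\CG_\Lambda,\CH_j:\CY\to\CY$ are bounded.

\noindent{\rm(3)} For $g\in\CY$, we have $\CG_\Lambda g(t)\to0$ in $L_{1,\rm loc}$ and
$\CB g(t)\to0$ in $\mathcal S'$ as $t\to0$.

\noindent{\rm(4)} $\|e^{t\Delta}u_0\|_{X^s_T}\le C\|u_0\|_{BMO^{-1}_T}$ and
$|e^{t\Delta}u_0|_{t,x}\le C(p_{\sqrt t}*|u_0|)(x)$.
\end{lem}

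\begin{proof}
(1) Since $t^{1/2}\vr\le1$, we have $|\phi|_{t,x}\le C\|\phi\|_\CM$. The assertions now follow
from the product and composition rules in $C^s$, the Cauchy--Schwarz inequality, and the
identity $\phi\,\pd_ig_i=\pd_i(\phi g_i)-(\pd_i\phi)g_i$.

(2) Lemma \ref{lem:conv}\,(1), \eqref{w1} and \eqref{w3} give all the required bounds for the
weighted norms. Lemma \ref{lem:conv}\,(2) gives the $\CC_2$ bounds for the terms coming from
$g_1,\dots,g_N$. Its proof, with $L_1$ in place of $L_2$, gives the $\CC_1$ bound for
$\Lambda\CG_\Lambda$. Hence $\Lambda\CG_\Lambda$ is bounded on $\CY$. Because
$\CG_\Lambda=\CG(I-\Lambda\CG_\Lambda)$, it remains to bound $\CB g_0$ and $\nabla\CG g_0$ in
$\CC_2$ for $g_0\in Y$.

We argue as in \cite{KT}, on the cylinder $(0,1)\times B(0,1)$ and with $\chi$ as above. By
\eqref{kernel}, the contribution of $(1-\chi)g_0$ is pointwise at most $CJ_1g_0(1,0)$. The
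function $z=\CG(1_{\tau>\eta}\chi g_0)$ satisfies $|z|\le C\|g_0\|_Y$ for $t\le1$, by Lemma
\ref{lem:conv}\,(1). The energy inequality then gives
\[
\|\nabla z\|^2_{L_2((0,1)\times\R^N)}\le\|\chi g_0\|_{L_1((0,1)\times\R^N)}\sup|z|\le C\|g_0\|_Y^2 .
\]
We conclude by using the $L_2$ boundedness of $\BP$ and letting $\eta\to0$.

(3) Let $\|h\|_*=\int\la x\ra^{-N-1}|h|\,dx$ and $h_i(\tau)=\|g_i(\tau)\|_*$. Near $\tau=0$ we
have $h_0\in L_1$. For $i\ge1$ we have $h_i\in L_2$ and $h_i\le C\tau^{-1/2}$. By H\"older's
inequality, for $t\le1$,
\[
\|\CG_\Lambda g(t)\|_*\le C\int_0^th_0\,d\tau+C\sum_{i\ge1}\int_0^t\frac{h_i^{1/2}\,d\tau}{(t-\tau)^{1/2}\tau^{1/4}}
\le C\|h_0\|_{L_1(0,t)}+C\sum_{i\ge1}\|h_i\|_{L_2(0,t)}^{1/2}\to0 .
\]
For a Schwartz function $\varphi$, $j=1,2$ and $t\le1$, we have
$|\nabla^je^{t\Delta}\BP\varphi|\le C\la x\ra^{-N-1}$. Hence
$|\int\CB g(t)\cdot\varphi\,dx|\le C\sum_i\int_0^th_i\,d\tau\to0$.

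(4) The second bound is immediate. For the first, write
$e^{t\Delta}u_0=\frac2t\int_0^{t/2}e^{(t-\tau)\Delta}e^{\tau\Delta}u_0\,d\tau$. This gives
$|e^{t\Delta}u_0|_{t,x}\le Ct^{-1}J_1(e^{\tau\Delta}u_0)\le Ct^{-1/2}\|e^{\tau\Delta}u_0\|_{\CC_2}$.
\end{proof}

\subsection{Estimates of the coefficients}

We use Carleson's embedding theorem \cite[Chap.~II, \S2]{St} in the following form. If a
measure $\mu$ satisfies $\mu((0,r^2)\times B(x,r))\le Ar^N$ for all $x$ and $r$, then
$\iint|e^{\tau\Delta}h|^2d\mu\le CA\|h\|_{L_2}^2$.

\begin{lem}\label{lem:v}
Assume \eqref{H}. Then
\begin{equation}\label{osc}
\int G_{2t}(x-y)|Q_0(y)-v(t,x)|\,dy\le C\ep t^{1/2}\vr(t,x),\qquad\|\nabla v\|_X\le C\ep .
\end{equation}
For every smooth $\Phi$, every $f\in X$ and every $(t_0,x_0)$,
\begin{equation}\label{freeze}
\bigl\|\bigl(\Phi(v)-\Phi(v(t_0,x_0))\bigr)f\bigr\|_{[t_0,x_0]}\le C\sqrt\ep\,\|f\|_X .
\end{equation}
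\end{lem}

\begin{proof}
Let $m_{r,y}$ be the mean of $Q_0$ over $B(y,r)$. A chain of overlapping balls gives
\begin{equation}\label{chain}
r^{-N}\int_{B(y',r)}|Q_0-m_{r,y}|^2\le C\ep^2\la(y-y')/r\ra^2\qquad(r^2<T).
\end{equation}
Hence $\int G_{2t}(x-y)|Q_0(y)-m_{\sqrt t,x}|\,dy\le C\ep$. In the second case of \eqref{rho},
Poincar\'e's inequality on the balls $B(x,2^i\sqrt t)$ bounds the same integral by
$C\sqrt t\,(p_{\sqrt t}*|\nabla Q_0|)(x)$. We also have
$|\nabla^jG_t(x'-y)|\le Ct^{-j/2}G_{2t}(x-y)$ for $|x'-x|\le\sqrt t$. These facts give the first
inequality of \eqref{osc}, the bound $\|\nabla v\|_\vr\le C\ep$, and
$|\pd_tv|=|\Delta v|\le C\ep/t$.

Let $V_0=v(t_0,x_0)$. For $t\le t_0$ it follows that
\begin{equation}\label{vosc}
|v-V_0|_{t,x}\le C\min\Bigl\{1,\ \ep\Bigl(\log\frac{t_0}t+\Bigl\la\frac{x-x_0}{\sqrt{t_0}}\Bigr\ra\Bigr)\Bigr\}
\le C\sqrt\ep\,\omega(t,x).
\end{equation}
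This proves the part of \eqref{freeze} with the weight $\vr\omega$.

For the integral estimates, let $(t_0,x_0)=(1,0)$. Given $y$, write $Q_0-m_{1,y}=h_1+h_2$, where
$h_1$ is the restriction to $B(y,2)$. By \eqref{chain}, $\|h_1\|_{L_2}\le C\ep$, and
$|e^{t\Delta}h_2|+|\nabla e^{t\Delta}h_2|\le C\ep$ on $D_y=(0,1)\times B(y,1)$. The identity
$\int_0^\infty\|\nabla e^{t\Delta}h_1\|_{L_2}^2dt=\frac12\|h_1\|^2_{L_2}$ then gives
$\|\nabla v\|_{\CC_2}\le C\ep$. Next we apply Carleson's theorem to
$d\mu=1_{D_y}|f|^2dx\,dt$, and we use $|m_{1,y}-V_0|\le C\min(1,\ep\la y\ra)$. This yields
\[
\iint_{D_y}|v-V_0|^2|f|^2\le C\bigl(\ep^2+\min(1,\ep\la y\ra)^2\bigr)\|f\|_{\CC_2}^2
\le C\ep\la y\ra\|f\|^2_{\CC_2}.
\]
Integration against $\la y\ra^{-N-2}dy$ completes the proof of \eqref{freeze}.
\end{proof}

\subsection{A proof of Theorem \ref{thm:mr}}

\noindent\emph{Step 1: reduction.}
By Lemma \ref{lem:map}, $\CK$ is bounded and causal. After eliminating $g$, it suffices to
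invert $I+\tilde\CT$ on $X$, where
$\tilde\CT u=\CB[S_1(v)^*\sum_jP_j(v)\CH_j(S_1(v)\nabla u)]$. Let $A_i(V)y=S_1(V)(y\otimes e_i)$.
Then $S_1\nabla u=\sum_iA_i\pd_iu$ and $\DV(S_1^*h)=\sum_i\pd_i(A_i^*h)$. Define
\[
\CT u=\sum_{i,i',j}\CG\BP\pd_i\pd_{i'}\bigl[A_i(v)^*P_j(v)\CH_j(A_{i'}(v)u)\bigr].
\]
To pass from $\tilde\CT$ to $\CT$, we move $\pd_{i'}$ across two coefficients. Each commutator
is the product of an element of $X$ with the gradient of a function of $v$. By \eqref{osc}, it
has norm at most $C\ep\|u\|_X$ in $Y$. Thus $\|\tilde\CT-\CT\|\le C\ep$, and it suffices to
invert $I+\CT$.

\medskip\noindent\emph{Step 2: constant coefficients.}
Let $\CT_0$ be $\CT$ with $v$ replaced by a constant $V_0$, where $|V_0|\le M$, and let
$0\le\theta\le1$. We claim that there is an operator $\CV$ of type $2$, with constants
independent of $V_0$, $\theta$ and $\lambda_j$, such that
\begin{equation}\label{inv0}
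(I-\CV)(I+\theta\CT_0)=I\quad\text{on }X .
\end{equation}
Put $A(k)=\sum_ik_iA_i(V_0)$ and $\mu_j=|k|^2+\lambda_j$. Under the Fourier transform in $x$ and
the Laplace transform in $t$, $\CT_0$ has the symbol $(\lambda+|k|^2)^{-1}\BP(k)\beta$, where
\[
\beta(\lambda,k)=\sum_j\frac{\mu_j}{\lambda+\mu_j}A(k)^*P_j(V_0)A(k).
\]
For $0<\gamma\le1/4$, let
$\Omega_k=\{\lambda\mid\operatorname{Re}\lambda\ge-\gamma(|k|^2+|\operatorname{Im}\lambda|)\}$.
For $\lambda\in\Omega_k$ and $\mu\ge|k|^2$ we have $|\lambda+\mu|\ge\frac13(|\lambda|+\mu)$, and so
\[
\operatorname{Re}\frac\mu{\lambda+\mu}=\frac{\mu(\operatorname{Re}\lambda+\mu)}{|\lambda+\mu|^2}
\ge-\frac{\gamma\mu|\lambda|}{|\lambda+\mu|^2}\ge-9\gamma,\qquad
|\pd_k^\alpha\beta|\le C_\alpha|k|^{2-|\alpha|}.
\]
Let $L=\lambda+|k|^2+\theta\BP\beta\BP$. The matrices $A^*P_jA$ are symmetric and nonnegative.
Hence there is $C_1\ge1$, independent of $\gamma$, such that every unit vector
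$y\in\mathbb C^N$ satisfies
\[
|(Ly,y)|\ge|\lambda|-C_1|k|^2,\qquad
\operatorname{Re}(Ly,y)\ge\operatorname{Re}\lambda+(1-C_1\gamma)|k|^2 .
\]
Take $\gamma=1/(2+6C_1)$. If $|\lambda|\ge2C_1|k|^2$, the first bound is at least $|\lambda|/2$.
Otherwise the second is at least $|k|^2/2$. Thus $|L^{-1}|\le C(|\lambda|+|k|^2)^{-1}$ on
$\Omega_k$. By Leibniz's rule, the symbol $\sigma=\theta L^{-1}\BP\beta$ satisfies
\[
|\pd^\alpha_k\sigma|\le C_\alpha|k|^{2-|\alpha|}(|\lambda|+|k|^2)^{-1}\quad\text{on }\Omega_k .
\]
Since $L$ commutes with $\BP(k)$, the matrix $I-\sigma$ is the inverse of
$I+\theta(\lambda+|k|^2)^{-1}\BP\beta$.

Let $\hat E(t,k)=\frac1{2\pi i}\int e^{\lambda t}\sigma\,d\lambda$ be the inverse Laplace
transform of $\sigma$. We differentiate in $k$ and then move the path to
$\lambda=t^{-1}-\frac\gamma2(|k|^2+r)\pm ir$, $r\ge0$. On this path
$|\lambda|+|k|^2\ge1/(2t)$, so
\[
|\pd^\alpha_k\hat E|\le C|k|^{2-|\alpha|}\,t\int_0^\infty e^{-\gamma t(|k|^2+r)/2}dr
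\le C|k|^{2-|\alpha|}e^{-\gamma t|k|^2/2}.
\]
Thus $E$ defines an operator $\CV$ of type $2$. By the identity for the symbols, \eqref{inv0}
holds on functions in $X$ with compact support in $x$. It extends to all of $X$ by cutting off
and using the bound for $J_2(|\cdot|^2)$ in Lemma \ref{lem:conv}\,(2).

\medskip\noindent\emph{Step 3: variable coefficients.}
Let $u\in X$ and $f=(I+\theta\CT)u$. Fix $(t_0,x_0)$ and take $V_0=v(t_0,x_0)$. By \eqref{inv0},
\[
u=(I-\CV)\bigl[f-\theta(\CT-\CT_0)u\bigr].
\]
Each term of $\CT-\CT_0$ is a composition of operators of type $2$, of multiplications by
elements of $\CM$, and of one multiplication by a factor $\Phi(v)-\Phi(V_0)$. Lemma
\ref{lem:conv}\,(2) and \eqref{freeze} therefore give
\[
\|u\|_{[t_0,x_0]}\le C\|f\|_X+C\sqrt\ep\,\|u\|_X .
\]
By \eqref{locsup}, for small $\ep$ we obtain $\|u\|_X\le C\|(I+\theta\CT)u\|_X$, uniformly in
$\theta\in[0,1]$. We now pass from $\theta=0$ to $\theta=1$ by finitely many Neumann series.
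Each step preserves causality. This proves Theorem \ref{thm:mr}. \qed

\section{Local well posedness}\label{sec:loc}

We first describe the nonlinear terms that occur in this section and the next. For
$U=(u,g)\in\CE$, put $z_j=\CG_{\lambda_j}g$ and $\bz=(z_0,\dots,z_\ell)$. A \emph{remainder} is
a finite sum of terms $\phi(t,v,\bz)h$. Here $\phi(t,\cdot,\cdot)$ has derivatives bounded
uniformly in $t$ for small $\bz$, and $h$ is a component of one of
\begin{equation}\label{rem}
\begin{aligned}
&\Delta v,\\
&h_1\otimes h_2&&\text{with }h_1,h_2\in\{u,\nabla v,\nabla z_j\},\\
&z_i\otimes h_3&&\text{with }h_3\in\{g,\nabla u,\Delta z_j,\lambda_jz_j,e^{-\kappa t}z_j\}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:map}, the maps $U\mapsto z_j\in\CA$ and $U\mapsto h_3\in\CY$ are bounded and
linear. By \eqref{osc}, $\|\nabla v\|_X+\|\Delta v\|_\CY\le C\ep$. Hence, for small $\eta$,
every remainder $R$ satisfies
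\begin{equation}\label{remest}
\|R(0)\|_\CY\le C\ep,\qquad\|R(U)-R(U')\|_\CY\le C(\ep+\eta)\|U-U'\|_\CE
\quad\text{if }\|U\|_\CE,\|U'\|_\CE\le\eta .
\end{equation}

\begin{thm}\label{thm:loc}
Let $M>0$, and let $s\ge1/2$ be a non-integer. There are $\delta,C>0$ with the following
property. Suppose that $\dv u_0=0$, $\|Q_0\|_{L_\infty}\le M$, $T\le\delta$ and
$\ep:=\|u_0\|_{BMO^{-1}_T}+[Q_0]_{BMO_T}\le\delta$.
\begin{enumerate}
\item[\rm(1)] There is a mild solution on $(0,T)$ with
$\|(u,\nabla Q)\|_{X^s_T}+\sup|Q-v|\le C(\ep+T)$.
\item[\rm(2)] Two mild solutions on $(0,T_1)$, $T\le T_1\le\infty$, which have these data and
satisfy \eqref{class}, coincide on $(0,T_1)$.
\end{enumerate}
Moreover, every mild solution is smooth for $t>0$.
\end{thm}

\begin{proof}
Take $\vr=t^{-1/2}$, $\ell=0$, $\lambda_0=0$, $P_0=I$ and $S_1=S$. With $Q=v+z_0$, the system
\eqref{mild} is equivalent to
\[
(I-\CK)(u,g)=\bigl(e^{t\Delta}u_0-\CB[R_2-S(Q)^*F'(Q)],\ R_1-F'(Q)\bigr),
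\]
where
\begin{align*}
R_1&=(S(Q)-S(v))\nabla u-(u\cdot\nabla)Q,\\
R_2&=u\otimes u+\nabla Q\odot\nabla Q+(S(Q)-S(v))^*\Delta z_0+S(Q)^*\Delta v .
\end{align*}
Both $R_1$ and $R_2$ are remainders, and $\|\phi\|_Y\le CT\|\phi\|_\CM$. We first choose $\eta$
and then $\delta$ small. By Theorem \ref{thm:mr} and \eqref{remest}, the equation is then a
fixed point problem for a contraction of the ball $\|U\|_\CE\le\eta$. The fixed point has norm
at most $C(\ep+T)$. This proves (1).

For (2), use the above with $s=1/2$. If a mild solution satisfies \eqref{class}, then
$g=S(Q)\nabla u-(u\cdot\nabla)Q-F'(Q)$ has norm at most $C\delta$ in $\CY$. So $(u,g)$ lies in
the ball when $\delta$ is small, and the two solutions agree on $(0,T)$.

Now restart an arbitrary mild solution at a time $t_1>0$. By the semigroup property we obtain a
mild solution with data $(u,Q)(t_1)$. The functions $u$, $Q$ and $\nabla Q$ are bounded in
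$C^{1/2}(\R^N)$, locally uniformly in $t>0$. On an interval of length $\tau$, the size $\ep$ of
the new data is therefore $O(\sqrt\tau)$. By \eqref{mild}, so is the left side of \eqref{class}.
Both bounds are locally uniform in $t_1$. Hence uniqueness propagates to $(0,T_1)$.

For the same reason, given any $s$, the restarted solution coincides for small $\tau$ with the
solution from (1). Thus $(u,Q)$ is bounded in every $C^s(\R^N)$, locally uniformly in $t>0$.
Smoothness in $t$ follows from the equations, since $\BP\DV$ maps $C^{s+1}$ into $C^s$.
\end{proof}

\section{A proof of Theorem \ref{main}}\label{sec:main}

\subsection{Analysis of the bulk energy}

\begin{lem}\label{lem:crit}
{\rm(1)} A stable phase $\CN$ is a compact connected manifold of critical points of $F$. For
$n\in\CN$, the Hessian $F''(n)$ is nonnegative, its kernel is $T_n\CN$, and its spectrum does
not depend on $n$.

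\noindent{\rm(2)} Let $V$ be a diagonal critical point which lies in no stable phase. If
$a\fd\ne0$, then $F''(V)$ has a negative direction among the diagonal matrices. If
$F\ne\frac c4|Q|^4$, then $V$ is not a local minimizer.

\noindent{\rm(3)} If $\fd<0$, then $0$ is the only critical point.
\end{lem}

\begin{proof}
We have $F'(V)=(a+c|V|^2)V-b(V^2-|V|^2I/N)$ and $F''(0)=aI$. If $b(N-2)=0$, then $F$ is radial.
The nonzero critical points then form the sphere in \eqref{phases}, where the eigenvalues of
$F''$ are $0$ and $-2a$. All assertions follow in this case.

Let $b(N-2)\ne0$, and let $V\ne0$ be critical. Its eigenvalues solve a quadratic equation.
Hence $V=\sigma(\Pi-jI/N)$ with an orthogonal projection $\Pi$ of rank $j\le N/2$, and
\[
cj(N-j)\sigma^2-b(N-2j)\sigma+aN=0 .
\]
If $\fd<0$, then $a>0$ and the discriminant is at most $\fd$, which proves (3). The Hessian
$F''(V)$ acts as follows:
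\begin{itemize}
\item as $b\sigma$ on traceless matrices supported on $\ker\Pi$, where $\dim\ker\Pi\ge2$;
\item as $-b\sigma$ on traceless matrices supported on the range of $\Pi$;
\item as $0$ on the off-diagonal blocks, which form the tangent space of the orbit of $V$;
\item if $j=1$, as $\sigma(2c(N-1)\sigma-b(N-2))/N=\pm\sigma\sqrt\fd/N$ on $\R V$.
\end{itemize}
For $j=1$ and $\sigma=s_*$, the first and last eigenvalues are positive, which proves (1). There
is a negative diagonal direction if $j\ge2$, if $b\sigma<0$, or if $\fd>0$ and $\sigma$ is the
other root. The remaining cases are $j=1$ with $\fd=0$, and $V=0$ with $a=0$. There the
restriction of $F$ to a line $\R(\nu\otimes\nu-I/N)$ has an inflection point at $V$.
\end{proof}

From now on $\CN$ is fixed. Let $0=\lambda_0<\lambda_1<\dots<\lambda_\ell$ consist of $0$ and
the eigenvalues of $F''$ on $\CN$. Let $P_j(n)$ be the spectral projections, with $P_0=0$ if
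$\CN=\{0\}$. They are polynomials in $F''(n)$, hence smooth in $n$.

\begin{lem}\label{lem:flow}
The basin $\CO$ is open, and $\pi=\lim_{t\to\infty}\Psi_t$ is a smooth map $\CO\to\CN$. For
$n\in\CN$ we have $\pi(n)=n$ and $D\pi(n)=P_0(n)$. There is $\kappa>0$ such that
$\|\Psi_t-\pi\|_{C^k(K')}\le C_{k,K'}e^{-\kappa t}$ for all $k$ and all compact $K'\subset\CO$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:crit}\,(1), $F-F|_\CN\simeq\dist(\cdot,\CN)^2\simeq|F'|^2$ near $\CN$. So a
small sublevel neighbourhood of $\CN$ is forward invariant, and $F-F|_\CN$ decays exponentially
in it. Hence $\CO$ is open, and for some $\kappa>0$ we have, locally uniformly in $\CO$,
\[
|\pd_t\Psi_t|+\dist(\Psi_t,\CN)\le Ce^{-4\kappa t}.
\]
It follows that $F''(\Psi_t)\ge-Ce^{-4\kappa t}$, so the evolution operator of
$\dot y=-F''(\Psi_t)y$ is bounded. The derivative $D^k\Psi_t$ solves this equation with a source
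which is polynomial in the lower derivatives. By induction it grows at most polynomially in
$t$. On small balls, interpolation now gives
\[
\|\pd_t\Psi_t\|_{C^k}\le C\|\pd_t\Psi_t\|_{C^0}^{1/2}\|F'(\Psi_t)\|_{C^{2k}}^{1/2}\le Ce^{-\kappa t},
\]
and we integrate over $(t,\infty)$. Finally, $D\Psi_t(n)=e^{-tF''(n)}\to P_0(n)$.
\end{proof}

\subsection{Reformulation of the equations}

Let $T=\infty$ and $s=m+1/2$. We may assume $\ep>0$, since otherwise $(0,\Psi_t(Q_0))$ is the
solution. Put
\[
\Sigma(t,V)=S(\Psi_t(V))^*F'(\Psi_t(V)),\qquad h_t=\Sigma(t,Q_0).
\]
We take $\vr=t^{-1/2}$, except in the proof of (3). There we take the second weight of
\eqref{rho}, with
\begin{equation}\label{psi}
\psi=\ep^{-1}\Bigl(|u_0|+|\nabla Q_0|+\int_0^\infty|\BP\DV h_\tau|\,d\tau\Bigr).
\end{equation}
Lemma \ref{lem:flow} gives $|\nabla h_\tau|\le Ce^{-\kappa\tau}|\nabla Q_0|$. Since $\BP$ is
bounded on $L_q$, we get $\ep\|\psi\|_{L_q}\le C_q\mathcal I$. In both cases \eqref{H} holds.

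By \eqref{osc}, $\dist(v(t,x),K)\le C\ep$. So $v$ takes values in a fixed compact set
$K'\subset\CO$ when $\ep$ is small. In the estimates, we multiply each function of $V$ by a
nonnegative cut-off in $C_0^\infty(\CO)$ which equals $1$ near $K'$. This does not change its
composition with $v$.

Write $\bar Q=\Psi_t(v)$, $n=\pi(v)$ and $P_j=P_j(n)$. For small $(u,g)\in\CE$, with
$z_j=\CG_{\lambda_j}g$, we define
\begin{equation}\label{ansatz}
Q=\Theta(t,v,\bz):=\bar Q+\pi(n+z_0)-n+w,\qquad w=\sum_{j=1}^\ell P_jz_j .
\end{equation}
The derivatives of $\Theta$ in $(V,\bz)$ are bounded uniformly in $t$. Moreover
$\Theta(t,V,0)=\Psi_t(V)$ and $\pd_t\Theta=-F'(\Psi_t(V))$. Set
\begin{gather*}
\Xi=D\pi(n+z_0)-D\pi(n),\qquad\fq=\sum_iD^2_{(V,\bz)}\Theta\,[\pd_i(v,\bz),\pd_i(v,\bz)],\\
\Gamma(t,v,\bz)=F'(Q)-F'(\bar Q)-F''(n)w .
\end{gather*}
Since $s>2$, the functions $z_j$ are $C^3$ in $x$ and locally Lipschitz in $t>0$. They solve
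$(\pd_t-\Delta+\lambda_j)z_j=g$. We use the chain rule together with $D\pi(n)=P_0$,
$\sum_{j\ge0}P_j=I$ and $F''(n)w=\sum_j\lambda_jP_jz_j$. For $H=\Delta Q-F'(Q)$ this gives
\begin{align}
\pd_tQ-H&=g+\Xi g+\Gamma-\fq,\label{id1}\\
H&=-F'(\bar Q)+\sum_{j=0}^\ell P_j\CH_jg+\Xi\Delta z_0+D_V\Theta\,\Delta v+\fq-\Gamma .\label{id2}
\end{align}

The purpose of \eqref{ansatz} is the following structure of $\Gamma$. Its limit as $t\to\infty$ is
\[
\Gamma_\infty=F'(\pi(n+z_0)+w)-F''(n)w .
\]
Because $\pi$ takes values in $\CN$, $\Gamma_\infty$ vanishes whenever $z_1=\dots=z_\ell=0$. Its
differential in $\bz$ vanishes at $\bz=0$. By Taylor's formula, $\Gamma_\infty$ is a sum of
terms $\phi(v,\bz)\,z_i\otimes z_j$ with $j\ge1$. Since $\lambda_j>0$ for these $j$, it is a
remainder.

The functions $\Gamma-\Gamma_\infty$ and $(S(Q)-S(\bar Q))^*F'(\bar Q)$ vanish at $\bz=0$. By
Lemma \ref{lem:flow}, they are $O(e^{-\kappa t})$ together with all their derivatives in
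$(V,\bz)$. Each is therefore a linear term $e^{-\kappa t}E(t,v)\bz$ plus a remainder, where
$E(t,\cdot)$ has uniformly bounded derivatives.

Finally, $\Xi$ and $S(Q)-S(\bar Q)$ contain a factor $\bz$, and $\nabla Q$ is linear in
$(\nabla v,\nabla\bz)$. So \eqref{id1} and \eqref{id2} take the form
\begin{align*}
\pd_tQ-H+(u\cdot\nabla)Q-S(Q)\nabla u&=g-S(\bar Q)\nabla u-e^{-\kappa t}E_1\bz-R_1,\\
u\otimes u+\nabla Q\odot\nabla Q+S(Q)^*H&=-\Sigma(t,v)+S(\bar Q)^*\sum_jP_j\CH_jg+e^{-\kappa t}E_2\bz+R_2,
\end{align*}
with remainders $R_1$ and $R_2$. We are thus led to the equation
\begin{equation}\label{fp}
(I-\CK_v)U=(u_*-\CB R_2(U),\ R_1(U)),\qquad U=(u,g),
\end{equation}
where $u_*=e^{t\Delta}u_0+\CB[\Sigma(t,v)]$ and
\[
\CK_vU=\Bigl(-\CB\Bigl[S(\bar Q)^*\sum_jP_j\CH_jg+e^{-\kappa t}E_2\bz\Bigr],\
S(\bar Q)\nabla u+e^{-\kappa t}E_1\bz\Bigr).
\]

\subsection{Analysis of the linear part}

The stress $\Sigma(t,v)$ is not small, but its effect on the velocity is.

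\begin{lem}\label{lem:ustar}
$\|u_*\|_X\le C\ep$.
\end{lem}

\begin{proof}
Lemma \ref{lem:map}\,(4) bounds $e^{t\Delta}u_0$. Write $\Sigma(t,v)=e^{t\Delta}h_t+r$. To
estimate $r$ near $(t,x)$, subtract the constant $\Sigma(t,v(t,x))$ from both $\Sigma(t,v)$ and
$h_t$. The derivatives of $\Sigma(t,\cdot)$ are $O(e^{-\kappa t})$, so \eqref{osc} gives
$|r|_{t,x}\le C\ep e^{-\kappa t}t^{1/2}\vr$. By \eqref{expo}, $\|r\|_Y\le C\ep$, and hence
$\|\CB r\|_X\le C\ep$.

The other part is
\[
\CB[e^{t\Delta}h_t](t)=\int_0^te^{t\Delta}\BP\DV h_\tau\,d\tau,\qquad\text{where }
[h_\tau]_{BMO}\le C\ep e^{-\kappa\tau}.
\]
The Riesz transforms are bounded on $BMO$ \cite[Chap.~IV]{St}, and first derivatives map $BMO$
boundedly into $BMO^{-1}$ \cite[Theorem 1]{KT}. Therefore
$\|\BP\DV h_\tau\|_{BMO^{-1}}\le C\ep e^{-\kappa\tau}$. By Minkowski's inequality and Lemma
\ref{lem:map}\,(4), the integral has norm at most $C\ep$ in $X^s_\infty$. In the weighted case,
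the same lemma and \eqref{psi} bound its norm $|\cdot|_{t,x}$ by $C\ep\,p_{\sqrt t}*\psi$.
\end{proof}

\begin{lem}\label{lem:K}
If $\ep$ is small, then $I-\CK_v$ is invertible on $\CE$. The norm of the inverse is bounded
independently of the data.
\end{lem}

\begin{proof}
For $0\le\tau\le\infty$, let $\CK^\tau$ be the operator of Theorem \ref{thm:mr} with
$S_1=S\circ\Psi_\tau$, where $\Psi_\infty=\pi$, and with coefficients $P_j\circ\pi$. By Lemma
\ref{lem:flow}, the constants of that theorem are uniform in $\tau$. Thus $I-\CK^\tau$ has a
causal inverse of norm at most $C_0$. By causality, for every interval $I'$, the compression
$1_{I'}(I-\CK^\tau)1_{I'}$ is invertible on $1_{I'}\CE$, with the same bound.

We claim that there is a partition $0=t_0<t_1<\dots<t_J=\infty$, independent of the data, whose
intervals $I_i$ with endpoints $t_{i-1}$ and $t_i$ satisfy
\begin{equation}\label{small}
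\|1_{I_i}(\CK_v-\CK^{t_i})1_{I_i}\|\le\frac1{2C_0}.
\end{equation}
By causality we may insert $1_{I_i}$ in front of each coefficient. By Lemma \ref{lem:flow}, the
difference $1_{I_i}(S(\Psi_t(v))-S(\Psi_{t_i}(v)))$ is small in $\CM$ if $I_i$ is short, or if
$i=J$ and $t_{J-1}$ is large. By \eqref{expo}, the terms $e^{-\kappa t}E\bz$ are small on $I_1$
and on $I_J$ if $t_1$ is small and $t_{J-1}$ is large. Fix such $t_1$ and $t_{J-1}$.

Now let $I_i$ be an intermediate interval with $t_i\le2t_{i-1}$, and let $g$ be supported in
$I_i$. From \eqref{w1} and the Gaussian bounds for $G_t$ and $\nabla G_t$ we get, for $t\in I_i$,
\[
|z_j|_{t,x}\le C\vr(t,x)\|g\|_\CY\int_{t_{i-1}}^t\bigl((t-\tau)^{-1/2}+t^{-1/2}\bigr)d\tau
\le C|I_i|^{1/2}\vr(t,x)\|g\|_\CY .
\]
Thus $\|1_{I_i}z_j\|_{t^{1/2}\vr}\le C(|I_i|/t_1)^{1/2}\|g\|_\CY$. By \eqref{expo}, a
sufficiently fine subdivision of $[t_1,t_{J-1}]$ gives \eqref{small}.

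In the decomposition $\CE=\bigoplus_i1_{I_i}\CE$, the bounded causal operator $I-\CK_v$ is lower
triangular. By \eqref{small}, its diagonal blocks have inverses of norm at most $2C_0$. The
lemma follows by forward substitution.
\end{proof}

\subsection{Conclusion}

We first choose $\eta$ and then $\ep_0$ small, independently of $\psi$. By Lemmas
\ref{lem:ustar} and \ref{lem:K} and by \eqref{remest}, equation \eqref{fp} is a fixed point
problem for a contraction of the ball $\|U\|_\CE\le\eta$. Its solution satisfies
\begin{equation}\label{final}
\|u\|_X+\|g\|_\CY+\sum_j\|z_j\|_\CA+\sum_{j\ge1}\|z_j\|_\CY\le C\ep .
\end{equation}

Define $Q$ by \eqref{ansatz}. The first component of \eqref{fp} is the first equation of
\eqref{mild}; in particular $\dv u=0$. The second component says that $Q$ satisfies its equation
in \eqref{BE} almost everywhere. Since $Q$ is bounded, Duhamel's formula holds from any initial
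time $t'>0$. By Lemma \ref{lem:map}\,(3) and $\Theta(0,V,0)=V$, we have $Q(t')\to Q_0$ in
$L_{1,\rm loc}$ as $t'\to0$. This gives the second equation of \eqref{mild}.

The estimate \eqref{est} follows from \eqref{final}, \eqref{osc} and \eqref{ansatz}. Since
$|\Psi_t(v)-v|\le Ct$, it implies \eqref{class} for small $T$, once $\ep_0$ is small. Smoothness
and assertion (1) now follow from Theorem \ref{thm:loc}.

Next, $\pi(n+z_0)\in\CN$, and $\Psi_t-\pi$ vanishes on $\CN$. Since $s>1$, every $z\in\CY$
satisfies $|z|\le Ct^{-1/2}\vr\|z\|_\CY$. Therefore
\begin{equation}\label{dist}
\dist(Q,\CN)\le|\bar Q-n|+|w|\le Ce^{-\kappa t}\dist(v,\CN)+C\ep t^{-1/2}\vr,
\end{equation}
which gives \eqref{est2}.

For (2), let $v'=e^{t\Delta}Q_0'$. By \eqref{osc} and linearity,
$\|v-v'\|_\CM\le C\|Q_0-Q_0'\|_{L_\infty}$. By Lemma \ref{lem:map}, the operator $\CK_v$, the
remainders at a fixed $U$, and $\Sigma(t,v)\in Y$ are Lipschitz functions of $v\in\CM$.
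Subtracting the two equations \eqref{fp} and using Lemma \ref{lem:K} and \eqref{remest}, we obtain
\[
\|U-U'\|_\CE\le C(\ep_0+\eta)\|U-U'\|_\CE+C(\|u_0-u_0'\|_{BMO^{-1}}+\|Q_0-Q_0'\|_{L_\infty}).
\]
We absorb the first term on the right, and (2) follows from \eqref{ansatz}.

For (3), use the weight given by \eqref{psi}. By (1), the solution obtained is the same. Now
\eqref{final} and \eqref{osc} give the pointwise estimate
\[
|\nabla^j(u,\nabla Q)(t,x)|\le Ct^{-j/2}\,(p_{\sqrt t}*\ep\psi)(x)\qquad(0\le j\le m).
\]
By Young's inequality,
$\|p_{\sqrt t}*\ep\psi\|_{L_r}\le C_qt^{-\frac N2(\frac1q-\frac1r)}\mathcal I$. Together with
\eqref{dist}, this proves (3) and completes the proof of Theorem \ref{main}. \qed

\section{A proof of Theorem \ref{sharp}}\label{sec:sharp}

After a rotation, $V$ lies in the space $\mathbb D\subset\BS$ of diagonal matrices, which is
invariant under $\Psi_t$. By the proof of Lemma \ref{lem:crit}, either $F$ is radial or it has
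finitely many critical points in $\mathbb D$. Hence $\Psi_t(V)$ converges to a critical point
$V_\infty\in\mathbb D$, which lies in no stable phase. By Lemma \ref{lem:crit}\,(2),
$F''(V_\infty)|_{\mathbb D}$ has negative eigenvalues. Let $\Pi$ be the corresponding spectral
projection, and let $\mu>0$ be the least of their moduli.

For $e\in\mathbb D$, the function $y(t)=D\Psi_t(V)e$ solves $\dot y=-F''(\Psi_t(V))y$. Put
$f=|\Pi y|^2-|y-\Pi y|^2$. Then
\[
\dot f\ge2\mu|\Pi y|^2-o(1)|y|^2\qquad(t\to\infty).
\]
So there is $t_0$, independent of $e$, such that $\dot f\ge\mu f$ whenever $t\ge t_0$ and $f>0$.
As $D\Psi_{t_0}(V)$ is invertible on $\mathbb D$, we can choose $e$ with $f(t_0)>0$. Then
$|y(t)|\ge c_0e^{\mu t/2}$ for $t\ge t_0$, with some $c_0>0$.

Let $k=\sqrt\mu/2$ and $q_0=e\sin(kx_1)$. Let $Q_\eta(t,x_1)\in\mathbb D$ solve
\[
\pd_tQ=\pd_1^2Q-F'(Q),\qquad Q|_{t=0}=V+\eta q_0 .
\]
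It is global, smooth and bounded, by the maximum principle for $|Q|^2$. Its stress $\mathbb T$
is diagonal and depends only on $(t,x_1)$, so $\DV\mathbb T=\nabla\mathbb T_{11}$. Hence
$(0,Q_\eta)$ solves \eqref{BE} with $\mathfrak p=\mathbb T_{11}$, and it is a mild solution.

On bounded time intervals, $Q_\eta$ depends smoothly on $\eta$ in $C^1$. Its derivative at
$\eta=0$ solves $\pd_tq=\pd_1^2q-F''(\Psi_t(V))q$ with $q(0)=q_0$, and so equals
$e^{-k^2t}\sin(kx_1)y(t)$. Thus, for every $t\ge t_0$,
\[
\lim_{\eta\to0}\eta^{-1}t^{1/2}\|\nabla Q_\eta(t)\|_{L_\infty}\ge c_0k\,t^{1/2}e^{\mu t/4}.
\]
Since $t$ is arbitrary, the first assertion follows. Finally, $[V+\eta q_0]_{BMO}\le C\eta$. By
Theorem \ref{thm:loc}\,(2), for small $\eta$ a solution with these data satisfying \eqref{est}
would coincide with $(0,Q_\eta)$. This contradicts the first assertion and proves Theorem
\ref{sharp}. \qed

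\end{document}
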